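# Stability thresholds for solitons of every order in spiral potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Upper-branch solitons in spiral potentials with the cubic-quintic (CQ) nonlinearity were recently reported, on numerical grounds, to be completely stable. We treat this problem analytically. For deep spirals, we prove a sharp stability criterion for single-arm solitons of *any order*. It gives explicit power thresholds for orders two to six and shows that every order can be stabilized. We also prove that the stability is not complete: fundamental out-of-phase and hybrid-phase solitons filling all arms of a deep spiral are unstable. *Nonlinear* stability is established for the nodeless branch at any depth, and for vortex solitons of arbitrarily high charge in wide spirals with any number of arms.

*OCIS codes:* (190.0190) Nonlinear optics; (190.6135) Spatial solitons.

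---

A light beam becomes a spatial soliton when the nonlinear response of the medium compensates its diffraction [1]. In two dimensions, excited solitons with nodal lines or phase singularities tend to break up, and much effort has gone into refractive-index landscapes that prevent this [2]. In CQ media, computations show that ring-shaped potentials stabilize higher-charge vortices [3] and that harmonic traps stabilize vortex clusters [4].

Spiral landscapes appear to be especially effective. Dong, Deng, Huang, and Malomed [5] computed solitons of orders up to five in spirals with up to four arms. They found all states on the upper branch of the power curve to be linearly stable, including out-of-phase and hybrid-phase ones, and related this to the anti-Vakhitov-Kolokolov (anti-VK) criterion [6]. We know of no analytical treatment of that finding.

The closest analytical results concern one-dimensional traps. Zezyulin et al. [7] reduced the stability of small cubic modes in a harmonic trap to $2\times2$ matrices, and observed that anharmonicity stabilizes them. The quintic overlaps of Hermite functions that occur below were studied in connection with the Strichartz functional [8]. Antisymmetric CQ states in a double well are known to destabilize within the two-mode approximation [9].

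In this Letter, we prove four theorems for the full two-dimensional equation. Theorem 1 gives nonlinear stability of the nodeless branch. Theorem 2, the main result, determines the stability of solitons of arbitrary order in deep spirals. Theorem 3 shows that complete stability, and with it the anti-VK criterion, fails for mixed signs. Theorem 4 produces arbitrarily many coexisting, nonlinearly stable excited states. No simulations are used.

We adopt the model of Ref. [5],

$$
i\Psi_z=\mathcal H\Psi-|\Psi|^2\Psi+|\Psi|^4\Psi,\qquad \mathcal H=-\tfrac12\nabla^2-W, \tag{1}
$$

$$
W=\frac{V_0\,r}{r^2+r_0^2}\cos\Big(\frac{2\pi r}{T}-N\theta\Big). \tag{2}
$$

The largest value of $W$ is the depth $A=V_0/(2r_0)$, attained once on each of the $N$ arms, at $r=r_0$. Equation (1) is globally well posed in $H^1(\mathbb R^2)$ [10]. It conserves the power $U=\int|\Psi|^2$ and, for each $b$, the action

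$$
S[\Psi]=\int\Big[\tfrac12|\nabla\Psi|^2+(b-W)|\Psi|^2-\tfrac12|\Psi|^4+\tfrac13|\Psi|^6\Big]. \tag{3}
$$

Solitons $\Psi=\psi e^{ibz}$, with $b>0$, are nonzero critical points of $S$. A family lies on an *upper branch* if $U$ decreases with $b$. For real $\psi$, a perturbation $ue^{\lambda z}+v^*e^{\lambda^*z}$ obeys

$$
\mathcal L\binom uv=i\lambda\binom uv,\qquad
\mathcal L=\frac12\begin{pmatrix}L_++L_-&L_+-L_-\\ L_--L_+&-L_+-L_-\end{pmatrix}, \tag{4}
$$

where $L_+=\mathcal H+b-3\psi^2+5\psi^4$ and $L_-=\mathcal H+b-\psi^2+\psi^4$. Both $L_\pm$ have essential spectrum $[b,\infty)$. As in Ref. [5], *stable* means that $\operatorname{Re}\lambda=0$ for all eigenvalues. A phase-invariant set of solitons is *orbitally stable* if solutions of Eq. (1) that start sufficiently close to it in $H^1$ remain close for all $z$.

We begin with the linear spectrum for $V_0\to\infty$ at fixed $r_0,T,N$. Put $\kappa=2\pi r_0/T$, $\hbar=1/(r_0\sqrt A)$, and $r=r_0(1+\rho)$, and measure $\theta$ from one of the wells. With lengths in units of $r_0$,

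$$
\mathcal H+A=A\big(-\tfrac12\hbar^2\nabla^2+Y\big),\qquad
Y=1-\frac{2(1+\rho)\cos\phi}{1+(1+\rho)^2}\ge0,
$$

where $\phi=\kappa\rho-N\theta$. The Hessian of $Y$ at the well is

$$
K=\begin{pmatrix}1+\kappa^2&-\kappa N\\-\kappa N&N^2\end{pmatrix}.
$$

Its eigenvalues are $\omega_1^2=\mu$ and $\omega_2^2=N^2/\mu$, where $\mu$ is the smaller root of $(1-\mu)(N^2-\mu)=\kappa^2\mu$. In the deep limit we assume that

$$
\kappa\ge N\quad\text{and}\quad \mu\ \text{is irrational}. \tag{5}
$$

Then $\mu<1/2$ and $\omega_1/\omega_2$ is irrational. The geometry of Ref. [5], with $r_0=6$, $T=2\pi$, and $N\le4$, satisfies (5).

We use the following semiclassical result [11–13]. For any fixed $C$ and large $A$, the spectrum of $\mathcal H$ below $-A+C\sqrt A$ consists of multiplets of $N$ eigenvalues,

$$
E_{kl}=-A+\frac{\sqrt A}{r_0}\Big[\omega_1(k+\tfrac12)+\omega_2(l+\tfrac12)\Big]+\frac{Q(k+\frac12,l+\frac12)}{r_0^2}+o(1), \tag{6}
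$$

with integers $k,l\ge0$. Up to an additive constant, $Q$ is the part of the classical Birkhoff normal form that is quadratic in the actions. In coordinates stretched by $\hbar^{-1/2}$, each multiplet has a real orthonormal basis that approaches, in $L^2$, the Hermite-Gauss modes $h_k(y_1)h_l(y_2)$ centered at the $N$ wells. The slow axis $y_1$ points approximately along the arm. The nonsmoothness of $W$ at the origin is harmless, because these modes are exponentially small there.

We need the coefficient $\alpha$ of $(k+\frac12)^2$ in $Q$. The classical Lagrangian $\frac12\dot\rho^2+\frac12(1+\rho)^2\dot\theta^2-Y$ has the cubic and quartic parts

$$
\ell_3=\rho\dot\theta^2+\tfrac12\rho^3,\qquad
\ell_4=\tfrac12\rho^2\dot\theta^2-\tfrac14\rho^4+\tfrac14\rho^2\phi^2+\tfrac1{24}\phi^4 .
$$

The slow oscillation is $(\rho,\theta)=a(\xi,1)\cos\omega_1t$, where $\xi=(N^2-\mu)/(\kappa N)$. Its action is $a^2(1+\xi^2)\omega_1/2$. Through $\ell_3$, it generates the force $a^2(F_0+F_2\cos2\omega_1t)$, with

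$$
F_0=\big(\tfrac12\mu+\tfrac34\xi^2,\ 0\big),\qquad F_2=\big(\tfrac34\xi^2-\tfrac12\mu,\ 2\xi\mu\big).
$$

Eliminating the forced response and averaging $\ell_4$ adds $a^4G$ to the mean Lagrangian, and hence $-a^4G$ to the energy at fixed action. Therefore

$$
\alpha=-\frac{4G}{\mu(1+\xi^2)^2}, \tag{7}
$$

$$
G=\frac{\mu\xi^2}{16}-\frac{3\xi^4}{32}+\frac{3\mu^2\xi^2}{32N^2}+\frac{\mu^4}{64N^4}
+\frac12\Big(\frac\mu2+\frac{3\xi^2}4\Big)^2+\frac14F_2\cdot(K-4\mu)^{-1}F_2 .
$$

Let $\chi=\xi^2/\mu=(N^2-\mu)/[N^2(1-\mu)]$, so that $1\le\chi<2$. In the last term of $G$, the fast mode contributes a nonnegative amount, since $\omega_2^2>4\mu$. The slow mode contributes at least $-3\mu^2\chi(\chi+2)^2/64$. Thus $G\ge\mu^2(8+16\chi-3\chi^3)/64>0$, and **$\alpha<0$** whenever (5) holds.

Turning to nonlinear states, we start with the nodeless family, which requires no limit.

**Theorem 1.** *Let $V_0,r_0,T>0$ and $N\ge1$ be arbitrary, and let $b_{\rm cut}$ be the supremum of the propagation constants of solitons. For $1/4<b<b_{\rm cut}$, there is a soliton $\psi_b>0$ such that $|\psi|\le\psi_b$ for every soliton $\psi$ with the same $b$. These solitons form an upper branch, and each orbit $\{e^{i\vartheta}\psi_b\}$ is orbitally stable.*

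*Proof.* Choose $M>1$ with $M^4-M^2\ge A$. Choose $\epsilon,R>0$ with $b-W-\frac14\ge\epsilon^2/2$ for $r\ge R$. Since $s^4-s^2\ge-\frac14$, the function $M\min(1,e^{-\epsilon(r-R)})$ is a supersolution of the stationary equation. By the maximum principle, it dominates every nonnegative $H^1$ subsolution. Monotone iteration from it [14] gives a solution $\psi_b$ lying above all such subsolutions.

By Kato's inequality, the modulus of any soliton with propagation constant $b'\ge b$ is a subsolution. Hence $\psi_b$ is positive and maximal, and its power strictly decreases with $b$.

Suppose that $L_+$ had a negative lowest eigenvalue, with eigenfunction $f>0$. Then $\psi_b+tf$ would be a larger subsolution for small $t>0$, which is impossible. So $L_+\ge0$. Also $L_-\ge0$, since $L_-\psi_b=0$.

The kernel of each operator is trivial or spanned by a positive function, which cannot be orthogonal to $\psi_b$. Both are therefore coercive on $\psi_b^\perp$. This is the standard sufficient condition for orbital stability [15]. ∎

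Next we consider solitons of order $n=j+1$, which have $j$ nodes along each populated arm. With normalized Hermite functions $h_k$, define, for $q=1,2$ and $1\le p\le j$,

$$
\delta_n=\frac{\sqrt3}{8}\frac{(\int h_j^4)^2}{\int h_j^6},\qquad
P_q^\pm=\frac{\int h_j^{2q}\big[(q+1)(h_{j+p}^2+h_{j-p}^2)\pm2q\,h_{j+p}h_{j-p}\big]}{\int h_j^{2q+2}}-2, \tag{8}
$$

$$
\Delta_p^\pm(\tau)=\frac{2\alpha p^2}{r_0^2}+\delta_n\tau\big(\tau P_2^\pm-2P_1^\pm\big). \tag{9}
$$

In the deep limit, $\tau$ is the power divided by its value at the turning point of $U(b)$. The upper branch is $\tau>1$.

**Theorem 2.** *Fix a geometry satisfying (5), an order $n$, a nonzero pattern $\sigma\in\{0,\pm1\}^N$, and $\tau>1$. If some $\sigma_i=0$, exclude a finite set of values of $\tau$, specified in the proof. For all sufficiently large $V_0$, the following statements hold.*

*(a) There is a real upper-branch soliton with $b=-E_{j0}+\delta_n\tau(2-\tau)$. Its limiting profile on arm $i$ is proportional to $\sigma_ih_j(y_1)h_0(y_2)$.*

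*(b) It is unstable if $\Delta_p^+\Delta_p^-<0$ for some $p$. As $V_0\to\infty$, its largest growth rate tends to the maximum of $\frac12(-\Delta_p^+\Delta_p^-)^{1/2}$ over such $p$, or to zero if there are none.*

*(c) If one arm is populated, as is always the case for $N=1$, and $\Delta_p^+\Delta_p^->0$ for all $p$, then $\operatorname{Re}\lambda=0$ exactly for every eigenvalue.*

*The required depth is uniform on compact sets of $\tau$ where the respective hypotheses hold.*

*Proof.* All norms refer to the stretched coordinates, and $E_{j0}$ denotes any one eigenvalue of its multiplet.

*Existence.* Since $Y\ge0$, the resolvent kernel of $\hat{\mathcal H}=(\mathcal H+A)/(A\hbar)$ at $-1$ is dominated by the free one, which is square integrable. Hence $\|f\|_\infty\le C\|(\hat{\mathcal H}+1)f\|_2$, uniformly in $A$. It follows that the basis functions of each fixed multiplet are uniformly bounded. Moreover, for bounded $\delta=b+E_{j0}$, the inverse of $\mathcal H+b$ on the complement of multiplet $(j,0)$ has norm $O(A^{-1/2})$ from $L^2$ to $L^2\cap L^\infty$.

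Write $\psi=\sum_ic_i\varphi_i+\psi_\perp$, where the $\varphi_i$ span this multiplet. The contraction principle gives $\psi_\perp=O(A^{-1/2})$ in $L^2\cap L^\infty$, with the same bound for its derivatives in $c_i$ and $\delta$. The remaining equations converge, locally in $C^1$, to

$$
c_i\big(\delta-g_1c_i^2+g_2c_i^4\big)=0,\qquad g_q=\lim\int\varphi_i^{2q+2}. \tag{10}
$$

Here $g_1^2/(4g_2)=\delta_n$. Equation (10) has the root $c_i=\sigma_ic$, with

$$
g_1c^2=2\delta_n\tau,\qquad g_2c^4=\delta_n\tau^2,\qquad \delta=\delta_n\tau(2-\tau).
$$

Its Jacobian is diagonal, with entries $4\delta_n\tau(\tau-1)$ on populated arms and $\delta$ on empty ones. We exclude $\tau=2$ if an arm is empty. The implicit function theorem then gives the soliton, and $d\tau/d\delta<0$ gives $dU/db<0$.

*Location of unstable eigenvalues.* Write $\mathcal L=\mathcal L_0+B$, where $\mathcal L_0=\operatorname{diag}(\mathcal H-E_{j0},E_{j0}-\mathcal H)$ is self-adjoint and $\|B\|=O(1)$. Put $\omega=i\lambda$. Equation (4) shows that $\omega(\|u\|^2-\|v\|^2)$ is real. An eigenvector with nonreal $\omega$ is therefore *neutral*, meaning that $\|u\|=\|v\|$.

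For such an eigenvector, the two rows of Eq. (4) place both $\omega$ and $-\omega$ within $O(1)$ of the spectrum of $\mathcal H-E_{j0}$. This spectrum is bounded below by $-C\sqrt A$, so both spectral points are covered by Eq. (6). For large $A$, their labels must satisfy

$$
(k+k'-2j)\omega_1+(l+l')\omega_2=0 .
$$

By irrationality, $l=l'=0$ and $k+k'=2j$. Up to the symmetry $\omega\to-\omega$, every nonreal eigenvalue thus lies within $O(1)$ of $\nu_p=p\omega_1\sqrt A/r_0$ for some $0\le p\le j$. In particular, the continuous spectrum causes no instability.

*Reduction.* Near $\nu_p$, the operator $\mathcal L_0$ has $2N$ eigenvalues. Their eigenvectors have $u$ in multiplet $(j+p,0)$ or $v$ in multiplet $(j-p,0)$. A gap of order $\sqrt A$ separates them from the rest of the spectrum.

Expand the resolvent of $\mathcal L$ in powers of $B$, on a circle about $\nu_p$ whose radius is half this gap [16]. The Riesz projection differs from the unperturbed one by $O(A^{-1/2})$. The restriction of $\mathcal L-\nu_p$ to its range differs by $O(A^{-1/2})$ from the compression to the unperturbed range. Matrix elements between different wells tend to zero. The limit is therefore a direct sum, over the arms, of the blocks

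$$
\begin{pmatrix}e_++D_+&\Gamma\\-\Gamma&-e_--D_-\end{pmatrix}. \tag{11}
$$

These generalize the matrices of Ref. [7]. Here $e_\pm=\lim(E_{j\pm p,0}-E_{j0}\mp\nu_p)$, so that $e_++e_-=2\alpha p^2/r_0^2$ by Eq. (6). If $\varphi_\pm$ are the modes $(j\pm p,0)$ of the given arm, then

$$
D_\pm=\delta+\lim\int(3\psi^4-2\psi^2)\varphi_\pm^2,\qquad
\Gamma=\lim\int(2\psi^4-\psi^2)\varphi_+\varphi_- .
$$

On an empty arm, $D_\pm=\delta$ and $\Gamma=0$. On a populated arm with $p\ge1$, the discriminant of the block is

$$
(e_++e_-+D_++D_-)^2-4\Gamma^2=\Delta_p^+\Delta_p^- .
$$

For $p=0$, the populated block is nilpotent, because $D_\pm=\Gamma$ by Eq. (10). Convergence of the eigenvalues proves (b).

*Exact stability.* Let $p\ge1$ and $\Delta_p^+\Delta_p^->0$. The populated block has two distinct real eigenvalues. Its eigenvectors are orthogonal for the nondegenerate form $|u|^2-|v|^2$, so neither is neutral.

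If there are empty arms, we exclude the values of $\tau$ at which their block has a double eigenvalue or shares an eigenvalue with the populated block. These values are the zeros of

$$
\alpha p^2/r_0^2+\delta\qquad\text{and}\qquad
\Gamma^2-(D_\pm-\delta)\big(2\alpha p^2/r_0^2+D_\mp+\delta\big).
$$

Each expression is a polynomial in $\tau$ with a nonzero linear term, since $\alpha\ne0$. The excluded set is thus finite.

Outside this set, the limit matrix has no neutral eigenvector. Nonreal eigenvalues of $\mathcal L$ along a sequence $A\to\infty$ would produce one in the limit. Hence all eigenvalues near $\nu_p$ are real for large $A$.

For $p=0$, the same argument applies to the eigenvalues that tend to $\pm\delta\neq0$ on empty arms. With one populated arm, exactly two eigenvalues remain, and both tend to zero. One equals zero, with eigenvector $(\psi,-\psi)$. The other is real, since nonreal eigenvalues of the real operator $\mathcal L$ occur in conjugate pairs. This proves (c).

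All these arguments allow $\tau$ to vary along a convergent sequence, which gives the uniformity. ∎

The first consequence is that **solitons of every order can be stabilized**. Fix $N$, $\kappa$, a maximal order $n_*$, and a compact interval of $\tau>1$, however long. Since $\alpha<0$ depends only on $N$ and $\kappa$, all $\Delta_p^\pm$ with $n\le n_*$ are negative on this interval once $r_0$ is small enough. At sufficient depth, one spiral then supports stable single-arm solitons of all orders up to $n_*$. For $N=1$ this holds on the whole interval. For $N\ge2$ it holds away from the finitely many excluded values.

The second consequence concerns arbitrary $r_0$. The integrals in Eq. (8) are finite combinations of the moments $\langle(2x^2)^k\rangle=(2k-1)!!/(q+1)^k$ of the weight $e^{-(q+1)x^2}$. For example, $n=2$ gives $\delta_2=243/1280$, $P_1^\pm=\frac12\pm\frac{\sqrt2}{3}$, and $P_2^\pm=(6\pm4\sqrt2)/5$. Rounded values for $n\le6$ are listed in Table 1.

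**Table 1. Coefficients in Eq. (9).**

| $n$ | $\delta_n$ | $p$ | $P_1^+$ | $P_1^-$ | $P_2^+$ | $P_2^-$ |
|---|---|---|---|---|---|---|
| 2 | 0.1898 | 1 | 0.971 | 0.02860 | 2.331 | 0.06863 |
| 3 | 0.1889 | 1 | 1.207 | 0.01232 | 3.000 | 0.03061 |
| | | 2 | 0.353 | −0.005 | 0.721 | 0.127 |
| 4 | 0.1874 | 1 | 1.350 | 0.00696 | 3.423 | 0.01764 |
| | | 2 | 0.517 | −0.005 | 1.040 | 0.089 |
| | | 3 | 0.089 | −0.063 | 0.366 | 0.250 |
| 5 | 0.1858 | 1 | 1.450 | 0.00450 | 3.725 | 0.01157 |
| | | 2 | 0.635 | −0.004 | 1.308 | 0.066 |
| | | 3 | 0.200 | −0.046 | 0.458 | 0.225 |
| | | 4 | −0.054 | −0.121 | 0.275 | 0.271 |
| 6 | 0.1842 | 1 | 1.526 | 0.00317 | 3.957 | 0.00821 |
| | | 2 | 0.727 | −0.003 | 1.536 | 0.052 |
| | | 3 | 0.290 | −0.035 | 0.554 | 0.198 |
| | | 4 | 0.024 | −0.095 | 0.331 | 0.305 |
| | | 5 | −0.144 | −0.174 | 0.087 | 0.098 |

The cubic coefficients $P_1^\pm$ have opposite signs for exactly the pairs found unstable in Ref. [7]. In contrast, all the quintic coefficients $P_2^\pm$ in the table are positive. This explains why the upper branch, where the quintic term dominates, is the stable one.

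As $\alpha<0$, each of these $\Delta_p^\pm$ has a single positive zero and is positive beyond it. Let $\tau_n$ be the largest of the zeros. In every geometry satisfying (5), single-arm solitons of orders two to six thus meet the criterion of Theorem 2(c) for all $\tau>\max(1,\tau_n)$.

For the geometry of Ref. [5] with $N=1$, we have $\mu=19-6\sqrt{10}$, and Eq. (7) gives $\alpha\approx-0.03417$. The largest zero is that of $\Delta_1^-$, so

$$
\tau_2\approx0.98,\quad \tau_3\approx1.10,\quad \tau_4\approx1.25,\quad \tau_5\approx1.41,\quad \tau_6\approx1.57. \tag{12}
$$

Also, $\Delta_1^+>0$ for $\tau\ge1$. In the deep limit, the second-order soliton is therefore stable at every $\tau>1$. Those of orders three to six are **stable for $\tau>\tau_n$ and unstable for $1<\tau<\tau_n$**. The unstable part of the upper branch is short. Its extent in $b$ is $\delta_n(\tau_n-1)^2$, which is about $0.002$ for $n=3$ and $0.06$ for $n=6$.

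For $N\ge2$, the relative phases of the arms provide another route to instability.

**Theorem 3.** *For any parameters, a sign-changing real soliton with $L_+>0$ has $dU/db<0$ and yet has a real eigenvalue $\lambda>0$. In particular, for large $V_0$, every fundamental ($n=1$) soliton of Theorem 2 that populates all arms and contains both signs is unstable. For $1<\tau<2$, empty arms may also be allowed.*

*Proof.* The first statement is a case of the Jones-Grillakis mechanism [17]; we give the short argument. Since $\partial_b\psi=-L_+^{-1}\psi$, we have $dU/db=-2\langle\psi,L_+^{-1}\psi\rangle<0$.

The zero mode $\psi$ of $L_-$ changes sign, so $L_-$ has a negative eigenvalue. The bottom of the spectrum of $L_-+\lambda^2L_+^{-1}$ is thus negative at $\lambda=0$. It is continuous in $\lambda$ and is at least $2\lambda-\|L_+-L_-\|$, so it vanishes at some $\lambda>0$. The essential spectrum lies in $[b,\infty)$, so there is a zero mode $g$. With $f=-\lambda L_+^{-1}g$, we obtain $\lambda f=L_-g$ and $\lambda g=-L_+f$. Then $u=f+ig$ and $v=f-ig$ solve Eq. (4).

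For $n=1$, the $N$ lowest eigenvalues of $L_+$ converge to the Jacobian entries of Eq. (10), while the rest of its spectrum moves to $+\infty$. These entries are positive in the stated cases. ∎

By Theorem 2(b), this growth rate tends to zero with increasing depth, so it can easily escape numerical detection.

Finally, excited states that are stable in the nonlinear sense are obtained by replacing nodes with phase winding. We now fix the depth $A$, the period $T$, and $N\ge1$, and increase $r_0$. Condition (5) is not needed. Let $-\beta(A)$ be the bottom of the spectrum of $-\frac12\partial_x^2-A\cos(2\pi x/T)$. A Gaussian trial function gives $\beta(A)\ge A-\pi\sqrt A/T$. For the depth $A=25/6$ and period $T=2\pi$ of Ref. [5], this exceeds $3.14$.

**Theorem 4.** *Let $I$ be a compact interval in $(1/4,\beta(A))$, and let $m_*\ge1$. For all sufficiently large $r_0$, all $b\in I$, and all integers $1\le|m|\le m_*$, there is a nonempty, compact, orbitally stable set $\mathcal M_m(b)$ of solitons with winding number $m$ on a circle about the origin. These sets are disjoint for different $m$. Every member is linearly stable, and the power strictly decreases with $b$.*

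The proof adapts the topological sectors of Ginzburg-Landau theory [18,19], using a factorization as in Ref. [20] and an averaged degree as in Ref. [21]. The focusing term prevents a direct application. We overcome this by truncating the field at a linear subsolution.

*Proof.* Constants below are independent of $r_0$ and of $b\in I$, except in the first step, where $r_0$ is fixed.

*Compactness.* Subtract $\frac12|\nabla\Psi|^2+|\Psi|^2/32$ from the integrand of $S$. The remainder is nonnegative where $W\le1/32$, and is bounded below on the remaining bounded set. Hence $S$ is coercive and, by Fatou's lemma, weakly lower semicontinuous. Weak convergence together with convergence of $S$ to its value at the limit implies strong convergence. In particular, $S$ attains its minimum $S_0$ at some $\psi_0\ge0$.

*A subsolution.* Choose $\gamma>0$ with $\beta(A)>\max I+3\gamma$. Choose $0<\varepsilon<1/2$ such that the envelope of $W$ exceeds $A-\gamma$ on the annulus $\Omega=\{|r-r_0|<\varepsilon r_0\}$.

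As $r_0\to\infty$, the potential on a disk of fixed radius $R$ centered in $\Omega$ becomes uniformly close to a straight cosine grating of amplitude $a\in[A-\gamma,A]$. For these gratings, the lowest Dirichlet eigenvalue in the disk decreases to $-\beta(a)\le-\beta(A)+\gamma$ as $R\to\infty$. The convergence is uniform by Dini's theorem.

We can therefore fix $R>1$ so that, for large $r_0$, the lowest Dirichlet eigenvalue of $\mathcal H+b$ in every such disk is below $-\gamma$. Normalize its positive eigenfunction to have maximum one, and extend it by zero. By elliptic estimates and Harnack's inequality, it exceeds a constant $c_0>0$ on the concentric unit disk. The maximum $w$ of finitely many such functions is Lipschitz, compactly supported, and independent of $b$. It can be chosen to satisfy

$$
0\le w\le1,\qquad w\ge c_0\ \text{on }\Omega,\qquad (\mathcal H+b)w\le-\gamma w\ \text{ weakly}. \tag{13}
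$$

*An action inequality.* For $\Psi\in H^1$, set $f=\max(|\Psi|,w)$, and put $\zeta=\Psi/f$ where $w>0$. Considering $|\Psi|\le w$ and $|\Psi|>w$ separately gives

$$
|\nabla\Psi|^2+|\nabla w|^2\ge|\nabla f|^2+|\nabla(w\zeta)|^2 .
$$

The pairs $\{|\Psi|,w\}$ and $\{f,w|\zeta|\}$ coincide pointwise. Since $S[f]\ge S_0$, we obtain $S[\Psi]-S_0\ge S[w\zeta]-S[w]$.

The nonlinear terms contribute nonnegatively to the last difference, because $-t^2/2+t^3/3$ decreases on $[0,1]$. The quadratic terms contribute

$$
\tfrac12\int w^2|\nabla\zeta|^2-\big\langle(\mathcal H+b)w,\;w(1-|\zeta|^2)\big\rangle .
$$

By (13), it follows that

$$
S[\Psi]-S_0\ge c_0^2\int_\Omega\Big[\tfrac12|\nabla\zeta|^2+\gamma(1-|\zeta|^2)\Big]. \tag{14}
$$

*Quantization of the charge.* Define

$$
\mathcal D[\Psi]=\frac1{4\pi\varepsilon r_0}\iint_\Omega\operatorname{Im}(\zeta^*\partial_\theta\zeta)\,dr\,d\theta .
$$

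By Rellich's theorem, $\mathcal D$ is sequentially weakly continuous on $H^1$. We claim that, for any fixed $\Lambda$ and large $r_0$, the bound $S[\Psi]\le S_0+\Lambda$ places $\mathcal D[\Psi]$ within $1/8$ of an integer. This integer is the winding number of $\Psi$ on some circle in $\Omega$.

Indeed, take any such sequence with $r_0\to\infty$, and rescale $\Omega$ to a fixed annulus. By (14), the functions $\zeta$ are bounded in $H^1$, and $\int(1-|\zeta|^2)=O(r_0^{-2})$. A subsequence converges weakly to an $H^1$ map of modulus one. Such a map has the form $e^{i(m\theta+\vartheta)}$, with $m$ an integer and $\vartheta\in H^1$ single-valued [22]. Hence $\mathcal D\to m$. By Fatou's lemma, a further subsequence is bounded in $H^1$ on a suitable circle and converges uniformly there. This proves the claim.

*Trial states.* As in Theorem 1, $\psi_0\le M$. Outside an annulus $r_0/C<r<Cr_0$, we have $b-W-\frac14\ge\eta>0$, and so $\nabla^2\psi_0\ge2\eta\psi_0$. Comparison on disks shows that $\psi_0$ decays exponentially with the distance from this annulus. Thus $\int\psi_0^2\min(1,r^{-2})$ is bounded independently of $r_0$.

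The states $\Psi_m=\psi_0\min(r,1)e^{im\theta}$ consequently satisfy $S[\Psi_m]\le S_0+C(1+m^2)$. By (14), $\mathcal D[\Psi_m]\to m$. We fix $\Lambda>C(1+m_*^2)$.

*Minimization and stability.* Let $\mathcal M_m(b)$ be the set of minimizers of $S$ in the class $|\mathcal D-m|\le1/4$. By the first step, it is nonempty and compact, and every minimizing sequence approaches it. By the claim, its members have $|\mathcal D-m|\le1/8$. They are therefore unconstrained local minimizers of $S$, and hence solitons.

A solution starting near $\mathcal M_m(b)$ has $S<S_0+\Lambda$ for all $z$. As $\mathcal D$ varies continuously, the claim prevents the solution from leaving the class. For inputs converging to $\mathcal M_m(b)$, the fields at arbitrary distances $z$ thus form a minimizing sequence, which approaches $\mathcal M_m(b)$. This is orbital stability, by the argument of Ref. [23].

At a local minimizer, the Hessian of $S$ is nonnegative. The linearized flow conserves its quadratic form, so this form vanishes on any eigenmode with $\operatorname{Re}\lambda\ne0$. Such a mode would lie in the kernel of the Hessian, forcing $\lambda=0$. This proves linear stability.

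The class does not depend on $b$. Comparing the actions of minimizers at $b<b'$ gives $(b'-b)(U-U')\ge0$. Equality would make one nonzero function solve both stationary equations, so $U>U'$. ∎

The scope of these results should be kept in mind. Theorem 1 applies directly to the parameters of Ref. [5]. Theorem 2 and the second part of Theorem 3 cover its geometry at large depth, while Theorem 4 covers its depth and period at large width. We have not estimated how large these parameters must be. In particular, we neither prove nor disprove the stability of the sign-changing states computed at $V_0=50$, where the nonlinear shift exceeds the level spacing along the arm. For high-order solitons on several arms, we obtain the limiting growth rate but do not exclude a weak phase instability.

In conclusion, the stability of single-arm solitons of any order in a deep spiral is decided by the signs of the explicit quadratic polynomials (9). The quintic term stabilizes orders two to six above a sharp power threshold, and the anharmonicity of a narrow spiral stabilizes arbitrarily high orders. Lying on the upper branch does not by itself guarantee stability. Wide spirals with any number of arms support arbitrarily many nonlinearly stable vortex states at the same propagation constant.
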